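\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{conventions}[thm]{Conventions}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of Benoist's quasi-projectivity theorem\\
for moduli of smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, over $\ZZ$ and for the same degrees, of Benoist's
theorem on the quasi-projectivity of moduli spaces of smooth complete
intersections. Stability is obtained by integrating a single dimension count.
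\end{abstract}

\section{Introduction}

\subsection{Moduli spaces and stability}

A moduli space of polarized varieties is usually obtained first as an
algebraic space, and finding an ample line bundle on it is a separate problem.
Mumford's geometric invariant theory \cite{GIT} reduces this problem to a
stability property, which he verified for smooth curves. Viehweg \cite{Vie}
treated canonically polarized manifolds of any dimension in characteristic
zero.

Complete intersections may be Fano, and they make sense over $\ZZ$, so these
results do not cover them. For a large range of degrees, Benoist \cite{Ben14}
proved their stability by working directly with their equations. The purpose
of this text is to simplify his proof.

\subsection{Statement of the theorem}

Fix integers $1\leq c\leq N-1$ and $2\leq d_1\leq\dots\leq d_c$, and exclude
quadric hypersurfaces ($c=1$, $d_1=2$). Write $H$ for the Hilbert scheme over
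$\ZZ$ of smooth complete intersections of multidegree $(d_1,\dots,d_c)$ in
$\PP^N$. Their coarse moduli space $M$ is the geometric quotient of $H$ by
$PGL_{N+1}$. As the action is proper \cite{Ben13}, this quotient exists as an
algebraic space \cite{KM} and is unique \cite[Corollary 2.15]{Kol}. These facts
serve only to define $M$: we shall construct the quotient directly as a scheme.

\begin{thm}[{\cite[Th\'eor\`eme 1.1]{Ben14}}]\label{main}\leavevmode
\begin{enumerate}[(i)]
\item When $d_1=\dots=d_c$, the space $M$ is an affine scheme.
\item When $c\geq2$ and $d_1<d_2=\dots=d_c$, it is a quasi-projective scheme
over $\ZZ$, provided that
\begin{equation}\label{range}
d_2(N-c+2)>d_1\big((c-1)(d_2-d_1)+1\big).
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Equations of equal degrees}

Suppose that all the $d_i$ are equal to $d$. Then $H$ is open in the
Grassmannian $\bar H$ of $c$-dimensional spaces of forms of degree $d$ (see
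\S\ref{constr}). Let $\cO(1)$ be the Pl\"ucker bundle. The quotient will be
affine because of the following classical property of the discriminant
(compare \cite{Ben12}).

\begin{lem}\label{disc}
There is an $SL_{N+1}$-invariant section $\Delta$ of some $\cO(r)$, $r>0$,
such that $H=\{\Delta\neq0\}$.
\end{lem}

\begin{proof}
By the Jacobian criterion, $\bar H\setminus H$ is the image of the scheme $Y$
of triples $(x,\langle F\rangle,W)$, where $W\in\bar H$ vanishes at
$x\in\PP^N$ and $0\neq F\in W$ is singular at $x$. Choosing $x$, then
$\langle F\rangle$, then $W$, exhibits $Y$ as a tower of Grassmann bundles over
$\ZZ$. With $n=\binom{N+d}{d}$, its relative dimension is
\[
N+(n-N-2)+(c-1)(n-c-1)=c(n-c)-1,
\]
one less than that of $\bar H$. Over $\mathbb C$, let $W$ be spanned by
$X_1^d+\dots+X_N^d$ and $c-1$ general forms vanishing at $[1:0:\dots:0]$. By
Bertini's theorem, the fibre of $Y$ over $W$ is a single point. The image of
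$Y$ is therefore a prime divisor dominating $\Spec\ZZ$. As $\bar H$ is regular
and $\Pic\bar H=\ZZ\cdot\cO(1)$, it has an equation $\Delta\in H^0(\cO(r))$
with $r>0$. The invariance of $\Delta$ can be checked over $\mathbb C$, where
it holds because the divisor is invariant and $SL_{N+1}$ has no nontrivial
character.
\end{proof}

\subsection{Outline}

In Section \ref{geom} we compactify $H$, produce ample line bundles on the
compactification, and prove both parts of Theorem \ref{main} with the
Hilbert--Mumford criterion. The criterion requires an inequality on weighted
degrees, Theorem \ref{ineq}, whose proof is left to Section \ref{weights}.

The main simplification lies in that proof. Choose an equation whose ratio $w$
of weighted degree to degree is smallest. Its partial derivatives, together
with all the equations, vanish only at the origin. On the subspace with
coordinates the variables of weight $>w+t$, at least as many of these forms
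must survive as there are variables. Integrating this count over $t>0$ gives
the inequality.

\subsection{Relation to earlier work}

The framework is that of \cite{Ben14}, which extends Mumford's treatment of
hypersurfaces \cite[Proposition 4.2]{GIT}. The compactification, the
computation of Hilbert--Mumford weights (Lemma \ref{mu}) and the statement of
Theorem \ref{ineq} are Benoist's. So is the use of a pencil of quadrics in the
equality case. We reprove everything we need from \cite{Ben14}, and replace its
two long steps.

The first is Theorem \ref{ineq}. In \cite[\S3]{Ben14} it is deduced from six
lemmas, by attaching to each equation a sequence of integers that locates its
singularities along a flag, and then selecting other equations inductively.
The starting point, \cite[Lemme 3.2]{Ben14}, is a dimension count for one
hypersurface on a coordinate subspace; such counts are also used by Mordant
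\cite{Mor} and He \cite{He}. What is new here is to count all the equations at
once, to measure weights from $w$, and to integrate. No auxiliary invariant or
induction is then needed.

The second is ampleness. In \cite[\S2.2]{Ben14} it is proved through a
birational correspondence with a product of projective spaces, a study of the
exceptional divisor, and Kleiman's criterion. We keep only the Euclidean
division of \cite[Lemme 2.6]{Ben14}, with the special role it gives to
$X_0^{d_2}$, and take an exterior power of the remainder map. For $c=2$, this
direct construction of sections appears in \cite[Proposition 1.1]{BenMMP}. The
optimality statements of \cite{Ben14} play no part in Theorem \ref{main} and
are not discussed.

\section{The compactification $\bar H$}\label{geom}

\begin{conventions}
We speak of \emph{case (i)} if $d_1=\dots=d_c$, and of \emph{case (ii)} if
$c\geq2$ and $d_1<d_2=\dots=d_c$. In case (ii) we put
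\[
e=d_2-d_1,\qquad m=(c-1)e+1.
\]
We write $G=SL_{N+1}$, and $S_d$ for the module of forms of degree $d$ in
$X_0,\dots,X_N$. The letter $K$ denotes an algebraically closed field of any
characteristic. Projective spaces and Grassmannians parametrize subspaces.
\end{conventions}

\subsection{Construction}\label{constr}

In case (i), $\bar H$ is the Grassmannian of rank $c$ subspaces of $S_{d_1}$.
In case (ii), let $P=\PP(S_{d_1})$, and let $\mathcal E$ be the cokernel of the
multiplication map $S_e\otimes\cO_P(-1)\to S_{d_2}\otimes\cO_P$. This map is
injective on every fibre, so $\mathcal E$ is a vector bundle, with fibre
$S_{d_2}/F_1S_e$ at $\langle F_1\rangle$. Let $\pi:\bar H\to P$ be the
Grassmann bundle of rank $c-1$ subspaces of $\mathcal E$, let
$\mathcal T\subset\pi^*\mathcal E$ be the tautological subbundle, and set
\[
\cO(l_1,l_2)=\pi^*\cO_P(l_1)\otimes(\det\mathcal T)^{-l_2}.
\]
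In both cases $\bar H$ is smooth and projective over $\ZZ$, and $G$ acts on
$\bar H$ and on these bundles.

Call a tuple $F=(F_1,\dots,F_c)$ of forms over $K$ of degrees $d_1,\dots,d_c$
\emph{irredundant} if no $F_i$ lies in the ideal generated by the others. Such
tuples form an open subset $U$ of an affine space. In both cases there is an
equivariant surjection $U\to\bar H_K$, $F\mapsto[F]$, and two tuples have the
same image exactly when they generate the same ideal.

The open subscheme of $\bar H$ over which $\{F_1=\dots=F_c=0\}$ is smooth of
codimension $c$ is isomorphic to $H$. Indeed, it carries a smooth family, and
so maps to $H$. Conversely, for a complete intersection $Z$ of positive
dimension, the Koszul complex shows that $H^1(\mathcal I_Z(d))=0$ and that
$H^0(\mathcal I_Z(d))$ is the degree $d$ part of the ideal $(F_1,\dots,F_c)$.
By cohomology and base change, the latter spaces form subbundles of
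$S_d\otimes\cO_H$, and these define the inverse map.

\subsection{Ample line bundles}

\begin{prop}\label{ample}
In case (ii), $\cO(l_1,l_2)$ is ample if $l_2>0$ and $l_1>ml_2$.
\end{prop}

\begin{proof}
Ampleness can be checked on the geometric fibres of $\bar H\to\Spec\ZZ$
\cite[4.7.1]{EGA}, so we work over $K$. We first show that $\cO(m,1)$ is
globally generated.

Let $a\in H^0(P,\cO_P(1))$ be the coefficient of $X_0^{d_1}$ in $F_1$. Over
$P_a=\{a\neq0\}$, the polynomial $F_1/a$ is monic in $X_0$. Taking remainders
modulo this polynomial defines an endomorphism $R$ of
$S_{d_2}\otimes\cO_{P_a}$, which induces a fibrewise injective map
$\mathcal E|_{P_a}\to S_{d_2}\otimes\cO_{P_a}$.

Each step of the division lowers the degree in $X_0$, and raises the order of
the pole along $\{a=0\}$ by at most one. The monomial $X_0^{d_2}$ needs at most
$e+1$ steps, and every other monomial at most $e$. So the value of
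$\bigwedge^{c-1}R$ on a wedge of $c-1$ \emph{distinct} monomials has a pole of
order at most $(c-1)e+1=m$. Hence $a^m\bigwedge^{c-1}R$ is regular on $P$. It
factors through $\bigwedge^{c-1}\mathcal E$, since it does so over $P_a$ and
its target is torsion-free. Pulling back to $\bar H$, we obtain a map
\[
\textstyle\det\mathcal T\subset\pi^*\bigwedge^{c-1}\mathcal E
\longrightarrow\bigwedge^{c-1}S_{d_2}\otimes\pi^*\cO_P(m)
\]
that vanishes nowhere over $P_a$. Its components are sections of $\cO(m,1)$
with no common zero over $P_a$. As the coordinate system varies, the sets $P_a$
cover $P$. Thus $\cO(m,1)$ is globally generated.

Let $\varphi:\bar H\to\PP^r$ be the morphism it defines. Since $\cO(m,1)$ is
ample on the fibres of $\pi$, the morphism
$(\pi,\varphi):\bar H\to P\times\PP^r$ is finite. The bundle $\cO(l_1,l_2)$ is
the pull-back of the ample bundle $\cO(l_1-ml_2)\boxtimes\cO(l_2)$, so it is
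ample.
\end{proof}

\subsection{The quotient}\label{quot}

Let $\cL$ be an ample $G$-linearized line bundle on $\bar H$. Take
$x\in\bar H(K)$, a nonzero vector $v$ in the fibre of $\cL^{-1}$ at $x$, and a
one-parameter subgroup $\rho$ of $G_K$. The Hilbert--Mumford weight
$\mu^{\cL}(x,\rho)$ is the unique integer $\mu$ such that
$\tau^{\mu}\rho(\tau)v$ has a limit outside the zero section as $\tau\to0$. We
use the following two general results.

\begin{enumerate}[(a)]
\item (Seshadri \cite[Theorem 4]{Ses}.) The ring
$A=\bigoplus_{r\geq0}H^0(\bar H,\cL^r)^G$ is finitely generated over $\ZZ$. The
semistable locus, where some invariant section of positive degree is nonzero,
maps onto $\Proj A$. The stable geometric points form an open subscheme of it,
and this map induces a geometric quotient from that subscheme to an open
subscheme of $\Proj A$.
\item (Hilbert--Mumford \cite[Theorem 2.1]{GIT}.) A point $x\in\bar H(K)$ is
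stable if and only if $\mu^{\cL}(x,\rho)>0$ for every nontrivial $\rho$.
\end{enumerate}

\begin{conventions}\label{alpha}
Let $\alpha=(\alpha_0,\dots,\alpha_N)$ be a nonzero vector of integers with sum
zero, and give $X_s$ the weight $\alpha_s$. The \emph{$\alpha$-degree}
$\deg_\alpha Q$ of a nonzero form $Q$ is the largest weight of one of its
monomials, and $Q^\alpha$ is the part of $Q$ of that weight.
\end{conventions}

In suitable coordinates, a nontrivial $\rho$ acts on forms by
$\rho(\tau)X_s=\tau^{-\alpha_s}X_s$ for such a vector $\alpha$. Then
$\tau^{\deg_\alpha Q}\rho(\tau)Q$ tends to $Q^\alpha$ as $\tau\to0$.

In case (i), take $\cL=\cO(1)$ and put $l_1=\dots=l_c=1$. In case (ii), take
$\cL=\cO(l_1,l_2)$ as in Proposition \ref{ample}, and put $l_i=l_2$ for
$i\geq2$.

\begin{lem}\label{mu}
Given $\rho$ as above, every $x\in\bar H(K)$ can be written
$x=[F_1,\dots,F_c]$ with $\mu^{\cL}(x,\rho)=\sum_i l_i\deg_\alpha F_i$.
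\end{lem}

\begin{proof}
Choose $F\in U$ above $x$ with $\sum_i\deg_\alpha F_i$ minimal. Then
$F^\alpha=(F_1^\alpha,\dots,F_c^\alpha)$ is irredundant. Otherwise there would
be a relation $F_j^\alpha=\sum_{i\neq j}Q_iF_i^\alpha$, which we may take
homogeneous for both degree and weight. Replacing $F_j$ by
$F_j-\sum_{i\neq j}Q_iF_i$ would lower its $\alpha$-degree without changing the
ideal.

Define an equivariant morphism $v$ from $U$ to the complement of the zero
section in $\cL^{-1}$ by
\[
v(F)=F_1\wedge\dots\wedge F_c,\quad\text{respectively}\quad
v(F)=F_1^{\otimes l_1}\otimes(F_2\wedge\dots\wedge F_c)^{\otimes l_2}.
\]
It is homogeneous of degree $l_i$ in $F_i$. So for
$\mu=\sum_i l_i\deg_\alpha F_i$, the vector $\tau^\mu\rho(\tau)v(F)$ tends to
$v(F^\alpha)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $k_i=l_id_i$. We first arrange that
\begin{equation}\label{balanced}
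(N+1)\min_i k_i>k_1+\dots+k_c.
\end{equation}
In case (i) this holds because $c<N+1$. In case (ii), hypothesis \eqref{range}
allows us to choose positive integers $l_1,l_2$ with
\[
m<\frac{l_1}{l_2}<(N-c+2)\frac{d_2}{d_1}.
\]
The left inequality makes $\cL$ ample, by Proposition \ref{ample}. It also
gives $k_1>k_2$, because $md_1\geq(e+1)d_1\geq d_2$. The right inequality says
that $k_1+(c-1)k_2<(N+1)k_2$, which is \eqref{balanced}.

By Lemma \ref{mu} and Theorem \ref{ineq} below, $\mu^{\cL}(x,\rho)>0$ for every
$x\in H(K)$ and every nontrivial $\rho$. By (b), $H$ is an invariant open
subscheme of the stable locus. By (a), it has a geometric quotient by $G$ that
is open in $\Proj A$, hence quasi-projective over $\ZZ$. This is also a
geometric quotient by $PGL_{N+1}$, so it is $M$. In case (i), Lemma \ref{disc}
shows that $M$ is the affine open subscheme $D_+(\Delta)$ of $\Proj A$.
\end{proof}

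\section{A lower bound for $\alpha$-degrees}\label{weights}

This section uses only Conventions \ref{alpha}, and the degrees $d_i\geq2$ are
arbitrary. Let $F_1,\dots,F_c$ be forms of these degrees defining a smooth
subscheme of codimension $c$ in $\PP^N_K$. By the Jacobian criterion, their
differentials are independent at each of their common zeros in
$K^{N+1}\setminus\{0\}$. Put
\[
w_i=\frac{\deg_\alpha F_i}{d_i},\qquad w=\min_i w_i.
\]

\begin{thm}\label{ineq}
Let $k_1,\dots,k_c$ be positive real numbers satisfying \eqref{balanced}. Then
$\sum_i k_iw_i>0$, except possibly when $c=1$ and $d_1=2$.
\end{thm}

\subsection{Counting equations on a subspace}

\begin{lem}\label{key}
We have $\sum_i(w_i-w)+(N+1)w\geq0$.
\end{lem}

\begin{proof}
Choose $j$ with $w_j=w$. For a real number $t>0$, let
$\Lambda_t\subset K^{N+1}$ be the subspace defined by the vanishing of the
$X_s$ with $\alpha_s\leq w+t$. A monomial of degree $\delta\geq1$ that is not
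identically zero on $\Lambda_t$ has weight $>\delta(w+t)$. This has two
consequences.
\begin{itemize}
\item The form $F_i$ vanishes on $\Lambda_t$ unless $w_i-w>t$.
\item The monomials of $\partial F_j/\partial X_s$ have degree $d_j-1\geq1$ and
weight at most $d_jw-\alpha_s$. So this form vanishes on $\Lambda_t$ unless
$d_jw-\alpha_s>(d_j-1)(w+t)$, that is, unless $w-\alpha_s>(d_j-1)t$.
\end{itemize}
By smoothness, the forms $F_1,\dots,F_c$ and the partial derivatives of $F_j$
have no common zero but the origin. By Krull's height theorem, at least
$\dim\Lambda_t$ of them are not identically zero on $\Lambda_t$. Therefore
\begin{equation}\label{count}
\#\{s:\alpha_s-w>t\}\leq\#\{i:w_i-w>t\}+\#\{s:w-\alpha_s>(d_j-1)t\}.
\end{equation}
Integrate over $t\in(0,\infty)$. Writing $y^+=\max(y,0)$, we get
\begin{equation}\label{integrated}
\sum_s(\alpha_s-w)^+\leq\sum_i(w_i-w)+\frac1{d_j-1}\sum_s(w-\alpha_s)^+.
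\end{equation}
Since $d_j\geq2$ and $y^+-(-y)^+=y$, it follows that
\[
\sum_i(w_i-w)\geq\sum_s(\alpha_s-w)=-(N+1)w.\qedhere
\]
\end{proof}

\subsection{The strict inequality}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $\kappa=(k_1+\dots+k_c)/(N+1)$, so that $k_i>\kappa>0$ for all $i$. Then
\[
\sum_ik_iw_i=\sum_i(k_i-\kappa)(w_i-w)
+\kappa\Big(\sum_i(w_i-w)+(N+1)w\Big).
\]
Both terms on the right are nonnegative, the second by Lemma \ref{key}. Suppose
that both vanish. Then $w_i=w=0$ for all $i$, so the proof of Lemma \ref{key}
applies to every index $j$. Since $\sum_s\alpha_s^+=\sum_s(-\alpha_s)^+>0$,
inequality \eqref{integrated} forces $d_j=2$ for every $j$. It remains to rule
out $c\geq2$.

Inequality \eqref{count} now reads $\dim\Lambda_t\leq\#\{s:\alpha_s<-t\}$, and
its two sides have the same positive integral. So there is a $t>0$ for which
they are equal and nonzero. All the $F_i$ vanish on $\Lambda_t$, as do all the
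$\partial F_i/\partial X_s$ with $\alpha_s\geq-t$. For $Q=u_1F_1+u_2F_2$, the
remaining derivatives $\partial Q/\partial X_s$ form a square system of linear
forms on $\Lambda_t$. Its determinant is homogeneous of degree
$\dim\Lambda_t>0$ in $(u_1,u_2)$, so it vanishes for some
$(u_1,u_2)\neq(0,0)$. Then $u_1\,dF_1+u_2\,dF_2$ vanishes at a nonzero point of
$\Lambda_t$, which contradicts smoothness.
\end{proof}

\end{document}
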